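\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RE}{\mathbb{R}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\ESO}{\mathrm{ESO}}
\newcommand{\SUM}{\mathrm{SUM}}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\dep}[1]{{=}(#1)}
\newcommand{\deps}{\dep{\cdots}}
\newcommand{\leso}[1]{\mathrm{L}\text{-}\ESO_{[0,1]}[#1]}
\newcommand{\lea}[1]{\mathrm{L}\text{-}(\ddot{\exists}^*\forall^*)_{[0,1]}[#1]}
\newcommand{\PTIME}{\mathsf{P}}
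\newcommand{\NP}{\mathsf{NP}}

\title{Numerical terms as events: a direct proof of the second-order characterization of probabilistic inclusion logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Probabilistic inclusion logic extends first-order logic with atoms stating that two tuples of variables have the same distribution. Hannula and Virtema characterized this logic, and its extension with dependence atoms, by two fragments of existential second-order logic with additive real arithmetic. We give a short, self-contained proof of both characterizations. A quantified function is stored as a conditional probability, and a numerical term becomes a quantifier-free event. Formulae can then be translated one connective at a time, with no Skolem normal form and no intermediate logic. We also recover the known characterizations of $\PTIME$ and $\NP$, and prove the completeness of the axioms for marginal identity by an explicit countermodel.
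\end{abstract}

\section{Introduction}

A finite structure whose tuples carry numerical weights is the basic object of \emph{metafinite model theory} \cite{GG98}. When the weights are real numbers, existential second-order logic ($\ESO$) can quantify over real-valued functions and compare arithmetical terms built from them. Gr\"adel and Meer \cite{GM95} used such a logic to describe non-deterministic polynomial time over the reals.

Weights also appear in \emph{team semantics}. In its original form \cite{Hodges97,Vaananen07} a formula is evaluated on a set of assignments, and in its probabilistic form \cite{DHKMV18} on a probability distribution of assignments. One can then use the \emph{marginal identity atom} $\vec u\approx\vec v$, which holds when $\vec u$ and $\vec v$ are equally distributed. First-order logic with these atoms is called \emph{probabilistic inclusion logic}, $\FO(\approx)$.

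Several results connect the two settings. Probabilistic independence was related to $\ESO$ with sums and products in \cite{DHKMV18,HKVV20}, and Gr\"adel and Wilke \cite{GW22} studied the corresponding questions for multisets of assignments. Hannula and Virtema \cite[Theorem 13]{HV22} settled the additive case. They showed that $\FO(\approx)$ with dependence atoms corresponds to the loose additive fragment of $\ESO$, and that $\FO(\approx)$ itself corresponds to an almost conjunctive fragment whose sentences describe linear programs.

The harder half of their theorem is the translation into team semantics. A team stores distributions, whereas a quantified function need not sum to one and a term may exceed one. The proof in \cite{HV22} therefore rewrites the sentence in several stages. Functions are first replaced by distributions, using \cite[Lemma 6.4]{HKVV20} and a separate argument for almost conjunctive sentences. A second rescaling removes sums that exceed one. The result is brought into a Skolem normal form in which every numerical atom compares one distribution with a marginal of another, and this normal form is translated. Later work on logics with Boolean negation takes the same route \cite{HHKMMV25}.

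\paragraph{Our contribution.}
We prove both parts of the theorem, for open formulae as well as sentences, without these stages. The proof rests on three observations.
\begin{itemize}[nosep]
\item A function into $[0,1]$ is the conditional probability of an event given a uniformly distributed tuple. So $\exists g$ can be translated as $\forall\vec u\,\exists v\,\exists v'$.
\item Up to a power of the size of the universe, every additive term is the probability of a quantifier-free formula. A summation variable is just a uniformly distributed variable.
\item If functions are read off \emph{after} conditioning on the first-order variables in scope, then function quantifiers can stay where they are.
\end{itemize}
One induction on terms and one on formulae then give both parts. The whole proof is in Section~\ref{sec:main}, and it uses no outside result.

Some ingredients are inherited. Our translation into $\ESO$ follows \cite{DHKMV18,HV22}, and the elimination of summation by partial sums along a guessed order appears in \cite{HV22,HHKMMV25}. Scaling by powers of the size of the universe is used in \cite{HKVV20,HV22}. Comparing two events through indicator variables and a marginal identity atom goes back to \cite{DHKMV18}. Our clause for a disjunction with a first-order disjunct is that of \cite{HV22}, and the use of dependence atoms for Skolem functions is standard \cite{Vaananen07}.

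Two supplementary sections, not needed for the main proof, give short arguments for the complexity results and the axiomatization of \cite{HV22}.

\section{Existential second-order logic with additive arithmetic}

Throughout, $\A$ is a structure of a finite relational vocabulary $\tau$, with a finite universe $A$ of size $n$. As in \cite{HV22}, we assume $n\geq2$. A function symbol $g$ of arity $\ar(g)\geq0$ is interpreted by a function $A^{\ar(g)}\to\RE$. \emph{Numerical terms} are given by
\[
i::=0\mid 1\mid g(\vec x)\mid i+i\mid \SUM_y\, i .
\]
The operator $\SUM_y$ binds $y$ and sums over all its values in $A$, whether or not $y$ occurs in $i$. We write $\SUM_{\vec y}$ for iterated summation.

\begin{definition}[Loose fragment]
For $O\subseteq\{+,\SUM\}$, the formulae of $\leso{=,O,0,1}$ are
\[
\phi::=\ell\mid i=j\mid\phi\land\phi\mid\phi\lor\phi\mid\exists x\phi\mid\forall x\phi\mid\exists g\phi,
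\]
where $\ell$ is a first-order literal over $\tau$ with equality, and the terms $i,j$ use only operations from $O$. The semantics is Tarskian, and $\exists g$ ranges over all functions $A^{\ar(g)}\to[0,1]$.
\end{definition}

A formula is \emph{almost conjunctive} if each of its disjunctions has a disjunct without numerical terms. The prefix class $\lea{=,O,0,1}$ consists of the formulae $\exists g_1\ldots\exists g_m\forall\vec x\,\theta$ with $\theta$ quantifier-free.

We call a formula \emph{first-order} if it has no numerical terms and no function quantifiers. The letter $\delta$ always denotes such a formula, and $\delta^\bot$ is the negation normal form of $\neg\delta$. We abbreviate $\delta^\bot\lor(\delta\land\phi)$ by $\delta\to\phi$. An equation between empty tuples is read as true; it can be written $w=w$ for a dummy universally quantified variable $w$.

\section{Probabilistic teams and additive $\ESO$}\label{sec:main}

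\subsection{Probabilistic team semantics}

A \emph{weighted team} over a finite set $D$ of variables is a function $\X\colon A^D\to\RE_{\geq0}$. Its total weight is $|\X|$, and it is a \emph{probabilistic team} if $|\X|=1$. Its \emph{support} is the set of assignments of positive weight. The team $\X_\delta$ keeps the weights of the assignments satisfying $\delta$ and gives weight zero to the others. For a tuple $\vec u$ from $D$, possibly with repetitions, the \emph{marginal} $\pr_{\vec u}(\X)$ is the function $\vec a\mapsto|\X_{\vec u=\vec a}|$.

A \emph{$y$-supplement} of $\X$ is a weighted team over $D\cup\{y\}$ that has the same marginal as $\X$ on $D\setminus\{y\}$. We write $\X[a/y]$ for the supplement in which $y$ has the constant value $a$, and $\X[A/y]$ for the average of the teams $\X[a/y]$, $a\in A$.

\begin{definition}[Semantics]
The logic $\FO(\approx,\deps)$ is built from the literals and atoms below by $\land,\lor,\exists,\forall$. The logic $\FO(\approx)$ omits the dependence atoms $\dep{\vec u,v}$.
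\[
\begin{array}{lcl}
\A\models_\X\ell&\Leftrightarrow&\text{every assignment in the support of $\X$ satisfies $\ell$},\\
\A\models_\X\vec u\approx\vec v&\Leftrightarrow&\pr_{\vec u}(\X)=\pr_{\vec v}(\X),\text{ where }|\vec u|=|\vec v|,\\
\A\models_\X\dep{\vec u,v}&\Leftrightarrow&\text{on the support of $\X$, the value of $\vec u$ determines that of $v$},\\
\A\models_\X\phi\land\psi&\Leftrightarrow&\A\models_\X\phi\text{ and }\A\models_\X\psi,\\
\A\models_\X\phi\lor\psi&\Leftrightarrow&\A\models_\Y\phi\text{ and }\A\models_\Z\psi\text{ for some $\Y,\Z$ with }\Y+\Z=\X,\\
\A\models_\X\exists y\phi&\Leftrightarrow&\A\models_\Y\phi\text{ for some $y$-supplement $\Y$ of $\X$},\\
\A\models_\X\forall y\phi&\Leftrightarrow&\A\models_{\X[A/y]}\phi.
\end{array}
\]
\end{definition}

This is the weighted formulation of \cite{HHKKV19,HV22}. In the formulation with distributions only, a disjunction splits a team into a convex combination, and the empty team is allowed as a component. The two agree on probabilistic teams. Indeed, the zero team satisfies every formula and all clauses are invariant under positive scaling, so each non-zero summand may be divided by its weight.

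First-order formulae are \emph{flat}: $\A\models_\X\delta$ if and only if every assignment in the support satisfies $\delta$. This is an immediate induction, in which one chooses a true disjunct or a witness for each assignment. Hence the only split that can witness $\delta\to\phi$ is $\X_{\delta^\bot}+\X_\delta$, and
\begin{equation}\label{eq:imp}
\A\models_\X\delta\to\phi\iff\A\models_{\X_\delta}\phi.
\end{equation}

\subsection{The expressivity theorem}

Given a tuple $\vec x$ of distinct variables, we identify a weighted team $\X$ over $\vec x$ with the function $f_\X:=\pr_{\vec x}(\X)$. A team formula $\phi$ with free variables among $\vec x$ is \emph{equivalent} to a sentence $\Phi$ of vocabulary $\tau\cup\{f\}$, where $\ar(f)=|\vec x|$, if
\[
\A\models_\X\phi\iff(\A,f_\X)\models\Phi
\]
for all $\A$ and all probabilistic teams $\X$ over $\vec x$. If $\vec x$ is empty, then $\phi$ is a sentence and $f$ is the constant $1$. We write $\equiv$ between a team logic and a fragment of $\ESO$ if every such $\phi$ in the former has an equivalent $\Phi$ in the latter, and conversely.

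\begin{theorem}[Hannula and Virtema \cite{HV22}]\label{thm:main}\leavevmode
\begin{enumerate}[nosep,label=(\roman*)]
\item $\FO(\approx,\deps)\equiv\leso{=,+,0,1}$.
\item $\FO(\approx)\equiv\text{almost conjunctive }\lea{=,\SUM,0,1}$.
\end{enumerate}
\end{theorem}

The next two subsections prove the two directions, each for (i) and (ii) together.

\subsection{From teams to existential second-order logic}

The semantic clauses can be written down in $\ESO$ once marginals are definable. In the next lemma, the function $g$ is read as a weighted team over $\vec x$.

\begin{lemma}\label{lem:marg}
Let $\vec u$ be a tuple from $\vec x$, and let $\delta(\vec x)$ be quantifier-free. For $[0,1]$-valued $g$ and $h$, the equation $h=\pr_{\vec u}(g_\delta)$ is definable both in almost conjunctive $\lea{=,\SUM,0,1}$ and in $\leso{=,+,0,1}$.
\end{lemma}

\begin{proof}
Let $\vec z$ be fresh, and let $\gamma$ be $\delta\land\vec u=\vec z$. The first definition is
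\[
\exists p\,\forall\vec z\,\vec x\,\Big(\big(\gamma^\bot\lor p(\vec z,\vec x)=g(\vec x)\big)\land\big(\gamma\lor p(\vec z,\vec x)=0\big)\land h(\vec z)=\SUM_{\vec x}\,p(\vec z,\vec x)\Big).
\]
For the second, quantify a binary function $o$ with $\forall xy\,(o(x,y)=0\lor o(x,y)=1)$. Writing $o(x,y)=1$ for $x<y$ and $o(x,y)=0$ for its negation, we can express any first-order statement about $<$. State that $<$ is a linear order, and let $\mathrm{first}$, $\mathrm{succ}$, $\mathrm{last}$ refer to the lexicographic order of $A^{|\vec x|}$. Then quantify a function $q$, and replace the last conjunct above by the universal closures of
\begin{align*}
\mathrm{first}(\vec x)&\to q(\vec z,\vec x)=p(\vec z,\vec x),\\
\mathrm{succ}(\vec x,\vec x')&\to q(\vec z,\vec x')=q(\vec z,\vec x)+p(\vec z,\vec x'),\\
\mathrm{last}(\vec x)&\to q(\vec z,\vec x)=h(\vec z).
\end{align*}
These say that $q$ lists the partial sums of $p$ and that the full sum is $h$. When the equation holds, the partial sums lie between $0$ and $h(\vec z)\leq1$, so $q$ is an admissible witness.
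\end{proof}

We abbreviate $\exists h'(h'=\pr_{\vec u}(g)\land h'=\pr_{\vec v}(h))$ by $\pr_{\vec u}(g)=\pr_{\vec v}(h)$. This has its intended meaning whenever $|g|\leq1$. For a team formula $\phi$ and a function symbol $g$, read as a team over a tuple $\vec x$ containing the free variables of $\phi$, define $\phi^\circ(g)$ by
\begin{align*}
\ell^\circ(g)&:=\forall\vec x\,(g(\vec x)=0\lor\ell),\\
\dep{\vec u,v}^\circ(g)&:=\forall\vec x\,\vec x'\,(g(\vec x)=0\lor g(\vec x')=0\lor\vec u\neq\vec u'\lor v=v'),\\
(\vec u\approx\vec v)^\circ(g)&:=\big(\pr_{\vec u}(g)=\pr_{\vec v}(g)\big),\\
(\phi\land\psi)^\circ(g)&:=\phi^\circ(g)\land\psi^\circ(g),\\
(\phi\lor\psi)^\circ(g)&:=\exists h\,g_0\,g_1\big(g=\pr_{\vec x}(h)\land g_0=\pr_{\vec x}(h_{y=y'})\land g_1=\pr_{\vec x}(h_{y\neq y'})\\
&\hspace{6em}{}\land\phi^\circ(g_0)\land\psi^\circ(g_1)\big),\\
(\exists y\phi)^\circ(g)&:=\exists h\big(\pr_{\vec w}(g)=\pr_{\vec w}(h)\land\phi^\circ(h)\big),\\
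(\forall y\phi)^\circ(g)&:=\exists h\big(\pr_{\vec w}(g)=\pr_{\vec w}(h)\land(\forall\vec w\,y\,y'\;h(\vec w,y)=h(\vec w,y'))\land\phi^\circ(h)\big).
\end{align*}
Primed variables are fresh copies. In the clause for disjunction, $h$ is a team over $\vec xyy'$ with $y,y'$ fresh. In the quantifier clauses, $\vec w$ is $\vec x$ without $y$, and $h$ is a team over $\vec wy$.

\begin{lemma}\label{lem:forward}
If $|\X|\leq1$, then $\A\models_\X\phi$ if and only if $(\A,f_\X)\models\phi^\circ(g)$.
\end{lemma}

\begin{proof}
We use induction on $\phi$. All teams that arise have total weight at most $|\X|$. Thus they are $[0,1]$-valued, and the induction hypothesis applies to them. Each clause except that for disjunction repeats the semantics literally. For disjunction, the first three conjuncts force $g=g_0+g_1$. Conversely, any such split is obtained from $h:=g_0[a/y][a/y']+g_1[a/y][b/y']$, where $a\neq b$.
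\end{proof}

With the second definition in Lemma~\ref{lem:marg}, $\phi^\circ$ belongs to $\leso{=,+,0,1}$. Suppose instead that we use the first, and that $\phi$ has no dependence atoms. Then $\phi^\circ$ is built from almost conjunctive sentences of $\lea{=,\SUM,0,1}$ by conjunction and function quantification alone. After renaming bound variables, we can move the function quantifiers to the front, followed by the universal quantifiers. This proves the left-to-right direction of both parts of Theorem~\ref{thm:main}.

\subsection{From existential second-order logic to teams}

The remaining direction of both parts is contained in the following proposition. Its second statement applies to every almost conjunctive sentence of $\lea{=,\SUM,0,1}$.

\begin{proposition}\label{prop:back}
Every sentence $\Phi$ of $\leso{=,+,\SUM,0,1}$ over $\tau\cup\{f\}$ is equivalent to a formula of $\FO(\approx,\deps)$. No dependence atoms are needed if every disjunction of $\Phi$ has a first-order disjunct and every first-order existential quantifier lies within a first-order subformula.
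\end{proposition}

Fix $\Phi$. Replace each disjunction $\psi\lor\chi$ that has no first-order disjunct by
\[
\exists z\exists z'\big((z\neq z'\lor\psi)\land(z=z'\lor\chi)\big),
\]
with $z,z'$ fresh. This is equivalent because $n\geq2$. Rename variables so that $f$ is not bound and nothing is bound twice, whether by a quantifier or by $\SUM$.

\paragraph{Functions as probabilities.}
Give each function symbol $g$ of $\Phi$, including $f$, a tuple $\vec u_g$ of $\ar(g)$ fresh variables. Give each quantified $g$ two further fresh variables $v_g,v'_g$. We call these the \emph{code variables}. A probabilistic team $\F$ containing the relevant code variables defines the functions
\begin{equation}\label{eq:code}
f^\F(\vec a):=|\F_{\vec u_f=\vec a}|,\qquad
g^\F(\vec a):=n^{\ar(g)}\,|\F_{\vec u_g=\vec a\,\land\,v_g=v'_g}|\quad\text{for quantified }g.
\end{equation}
Adding new variables to $\F$ does not change these functions. If the free variables of a term $i$ are constant on the support of $\F$, let $[i]^\F$ be the value of $i$ under these constants and the functions \eqref{eq:code}.

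\paragraph{Terms as events.}
Let $c,d$ be two more fresh variables. We represent a term $i$ by a quantifier-free first-order formula $\varepsilon_i$. The variables of $\varepsilon_i$ other than $c,d$, the code variables and the free variables of $i$ are called \emph{auxiliary}.

\begin{lemma}\label{lem:term}
Let $i$ be a term of $\Phi$. For every sufficiently large $k$ there is a quantifier-free first-order formula $\varepsilon_i$, with auxiliary variables $\vec r$, such that
\[
\big|\F[A/\vec r\,]_{\varepsilon_i}\big|=[i]^\F/n^k
\]
for every $\A$ and every probabilistic team $\F$ on whose support $c\neq d$ holds and the free variables of $i$ are constant.
\end{lemma}

\begin{proof}
The left-hand side is the probability of $\varepsilon_i$ when an assignment is drawn from $\F$ and the auxiliary variables are drawn uniformly and independently. For a fresh auxiliary variable $r$, the events $r=c$ and $r=d$ are disjoint. Each has probability $1/n$, whatever the values of the other variables. In particular, if $\varepsilon_i$ works for $k$, then $\varepsilon_i\land r=c$ works for $k+1$. It therefore suffices to find one exponent for each term, which we do by induction.
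\begin{itemize}
\item For $0$, $1$ and $f(\vec y)$, take $c\neq c$, $c=c$ and $\vec u_f=\vec y$, respectively, with exponent $0$.
\item For $g(\vec y)$ with $g$ quantified, take $\vec u_g=\vec y\land v_g=v'_g$, with exponent $\ar(g)$.
\item For $i+j$, choose $\varepsilon_i$ and $\varepsilon_j$ with a common exponent $k$, and take $(r=c\land\varepsilon_i)\lor(r=d\land\varepsilon_j)$ with $r$ fresh. Its probability is $([i]^\F+[j]^\F)/n^{k+1}$.
\item For $\SUM_y\,i$, take $\varepsilon_i$ itself, in which $y$ is now auxiliary. If $\varepsilon_i$ has exponent $k$, then conditioning on the value of $y$ shows that the probability is
\[
\frac1n\sum_{a\in A}\frac{[i]^{\F[a/y]}}{n^k}=\frac{[\SUM_y\,i]^\F}{n^{k+1}}.\qedhere
\]
\end{itemize}
\end{proof}

\paragraph{The translation.}
For a subformula of $\Phi$, let $\vec x$ list the first-order variables whose quantifiers have that subformula in their scope. Using the first clause that applies, and ignoring the order of disjuncts, define
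\begin{align*}
\delta^*&:=\delta,&(\forall y\psi)^*&:=\forall y\,\psi^*,\\
(\psi\land\chi)^*&:=\psi^*\land\chi^*,&(\exists y\psi)^*&:=\exists y\,(\dep{\vec x,y}\land\psi^*),\\
(\delta\lor\psi)^*&:=\delta^\bot\to\psi^*,&(\exists g\psi)^*&:=\forall\vec u_g\,\exists v_g\,\exists v'_g\,\psi^*,
\end{align*}
and
\begin{equation}\label{eq:atom}
(i=j)^*:=\exists c\,d\;\forall\vec r\;\exists\alpha\,\beta\;\big(c\neq d\land(\alpha=c\leftrightarrow\varepsilon_i)\land(\beta=c\leftrightarrow\varepsilon_j)\land\vec xc\alpha\approx\vec xc\beta\big).
\end{equation}
Here $\varepsilon_i$ and $\varepsilon_j$ have a common exponent $k$, the tuple $\vec r$ lists their auxiliary variables, and $\alpha,\beta$ are fresh. The biconditionals are first-order formulae, written in negation normal form.

The \emph{context} of a subformula consists of $\vec x$, the tuple $\vec u_f$, and the code variables of the functions whose quantifiers have the subformula in their scope. The \emph{fibres} of a weighted team $\X$ over this context are the conditional distributions
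\[
\F=\X_{\vec x=\vec a}\,/\,|\X_{\vec x=\vec a}|,\qquad\text{for those $\vec a$ with }|\X_{\vec x=\vec a}|>0.
\]
A fibre interprets $\vec x$ by $\vec a$, and it interprets the function symbols in scope by \eqref{eq:code}. So the subformula is true or false \emph{in} each fibre, in the Tarskian sense.

\begin{lemma}\label{lem:fibre}
Let $\phi$ be a subformula of $\Phi$, and let $\X$ be a weighted team over its context. Then $\A\models_\X\phi^*$ if and only if $\phi$ is true in every fibre of $\X$.
\end{lemma}

\begin{proof}
We use induction on $\phi$. First-order formulae are handled by flatness, and conjunction is immediate.

\emph{Case $\delta\lor\psi$.} By \eqref{eq:imp}, $\X$ satisfies the translation if and only if $\X_{\delta^\bot}$ satisfies $\psi^*$. The free variables of $\delta$ are among $\vec x$, so the fibres of $\X_{\delta^\bot}$ are exactly the fibres of $\X$ in which $\delta$ is false.

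\emph{Case $\forall y\psi$.} The fibres of $\X[A/y]$, taken with respect to $\vec xy$, are the teams $\F[a/y]$, where $\F$ is a fibre of $\X$ and $a\in A$. Each of them defines the same functions as $\F$.

\emph{Case $\exists y\psi$.} A $y$-supplement of $\X$ satisfying $\dep{\vec x,y}$ amounts to a choice of one element $a_\F$ for each fibre $\F$. Its fibres are the teams $\F[a_\F/y]$, and again these define the same functions as $\F$.

\emph{Case $\exists g\psi$.} To extend $\X$ along the prefix $\forall\vec u_g\exists v_g\exists v'_g$ is to extend each fibre $\F$ separately along this prefix. The resulting teams $\F'$ are the fibres of the extension, and the functions already defined are unchanged. Since $\vec u_g$ is uniform in $\F'$, the number $g^{\F'}(\vec a)$ is the conditional probability of $v_g=v'_g$ given $\vec u_g=\vec a$. It therefore lies in $[0,1]$. Conversely, every $G\colon A^{\ar(g)}\to[0,1]$ arises in this way: let $v_g$ be constant, and let $v'_g$ agree with it with probability $G(\vec u_g)$, which is possible as $n\geq2$. So the available choices of $g^{\F'}$ are exactly the range of the quantifier $\exists g$.

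In these four cases the claim now follows from the induction hypothesis for $\psi$.

\emph{Case $i=j$.} Let $\Z$ be any extension of $\X$ along the prefix of \eqref{eq:atom} that satisfies the first three conjuncts. Let $\F$ be the fibre of $\X$ at $\vec a$. If we condition $\Z$ on $\vec x=\vec a$ and disregard $\alpha,\beta$, we obtain $\F'[A/\vec r\,]$, where $\F'$ extends $\F$ by variables $c\neq d$. By Lemma~\ref{lem:term}, conditionally on $\vec x=\vec a$,
\begin{equation}\label{eq:probs}
\alpha=c\text{ has probability }[i]^\F/n^k\qquad\text{and}\qquad\beta=c\text{ has probability }[j]^\F/n^k.
\end{equation}
If $\Z$ also satisfies $\vec xc\alpha\approx\vec xc\beta$, these probabilities coincide. Hence $i=j$ is true in every fibre.

Conversely, suppose that $i=j$ is true in every fibre. Give $c$ and $d$ distinct constant values, and choose $\alpha,\beta\in\{c,d\}$ as the biconditionals dictate. Conditionally on each value of $\vec x$, the variables $\alpha$ and $\beta$ take only these two values, and by \eqref{eq:probs} they take the first with equal probability. Thus $\vec xc\alpha\approx\vec xc\beta$ holds as well.
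\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:back}]
For $\Phi$ itself, $\vec x$ is empty and the context is $\vec u_f$. A probabilistic team $\X$ over $\vec u_f$ is its own only fibre, and $f^\X=f_\X$. By Lemma~\ref{lem:fibre}, $\Phi^*$ is equivalent to $\Phi$. Dependence atoms enter only through the clause for $\exists y$. Under the hypothesis of the second statement, no disjunction was rewritten and this clause is never used.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Data complexity}

We next recover the complexity results of \cite{HV22}. We use three classical facts.
\begin{itemize}[nosep]
\item Linear programs with integer coefficients can be solved in polynomial time \cite{Khachiyan79}.
\item Relational $\ESO$ captures $\NP$ on finite structures \cite{Fagin74}.
\item On finite ordered structures, every property in $\PTIME$ is defined by a sentence $\exists\vec R\,\forall\vec x\,\theta$, where $\theta$ is a conjunction of Horn clauses $\delta\land B_1\land\dots\land B_m\to H$. Here $\delta$ is first-order over the input vocabulary, each $B_l$ is an atom over $\vec R$, and $H$ is such an atom or is false \cite{Gradel92}.
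\end{itemize}
The lower bound for $\PTIME$ was obtained in \cite{HV22} by embedding relational inclusion logic and applying \cite{GH13}. We instead use the familiar encoding of Horn clauses as linear constraints (cf.\ \cite{DLR79}). Let $\ESO_\RE[\leq,+,\SUM,0,1]$ be the logic that also allows $\leq$ and negated numerical atoms, and whose function quantifiers range over all real-valued functions.

\begin{corollary}[\cite{HV22}]\leavevmode
\begin{enumerate}[nosep,label=(\roman*)]
\item Sentences of $\FO(\approx)$ have data complexity in $\PTIME$, and they capture $\PTIME$ on finite ordered structures.
\item Sentences of $\FO(\approx,\deps)$ and of $\ESO_\RE[\leq,+,\SUM,0,1]$ capture $\NP$ on finite structures.
\end{enumerate}
\end{corollary}

\begin{proof}
\emph{Upper bounds.} Fix a second-order sentence and an input $\A$. Expand the first-order quantifiers and the sums over $A$, and evaluate the first-order literals. For each resulting copy of a function quantifier, introduce one real unknown per value of the function, together with any range constraints. This gives a positive Boolean combination, of polynomial size, of strict and non-strict linear constraints with integer coefficients. It is solvable if and only if the sentence holds.

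For an almost conjunctive sentence of $\lea{=,\SUM,0,1}$, every disjunction has a disjunct that has already been evaluated. What remains is a single linear program. In general, guess one disjunct of each disjunction. As in \cite{HV22}, replace each strict constraint $L<0$ by $L+e\leq0$ and test whether the maximum of $e$, subject to $e\leq1$, is positive. Theorem~\ref{thm:main} transfers the two bounds to the team logics.

\emph{Lower bounds.} Relations can be quantified as $\{0,1\}$-valued functions, as in Lemma~\ref{lem:marg}. This gives (ii) by Fagin's theorem and Theorem~\ref{thm:main}.

For (i), replace each quantified relation of a Horn sentence by a function into $[0,1]$, whose zero set is to be the relation. Let $b_l$ and $h$ be the terms corresponding to $B_l$ and $H$, with $h:=1$ if $H$ is false. Replace each clause by
\[
\delta^\bot\lor\exists t_1\ldots t_m\,(h+t_1+\dots+t_m=b_1+\dots+b_m),
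\]
where the $t_l$ are nullary and an empty sum is $0$. The second disjunct says that $h\leq b_1+\dots+b_m$. The zero sets of any solution satisfy the Horn clauses. Conversely, relations satisfying the clauses give a solution with value $0$ on each relation and $1$ elsewhere. Proposition~\ref{prop:back} now yields a sentence of $\FO(\approx)$.
\end{proof}

\section{Axioms for marginal identity}

In this section, each side of an atom $\vec x\approx\vec y$ consists of distinct variables. We write $\Sigma\models\sigma$ if every probabilistic team satisfying the atoms in $\Sigma$ satisfies $\sigma$. We write $\Sigma\vdash\sigma$ if $\sigma$ follows from $\Sigma$ by reflexivity, symmetry, transitivity, and the following rule of \emph{projection and permutation}: from $u_1\ldots u_p\approx v_1\ldots v_p$ infer $u_{j_1}\ldots u_{j_m}\approx v_{j_1}\ldots v_{j_m}$, for distinct $j_1,\dots,j_m$.

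Completeness was proved in \cite{HV22} by adapting the chase of \cite{CFP84} and showing that it terminates. A generalization to monoids also uses a chase \cite{HIV26}. We instead perturb the uniform distribution by products of functions with mean zero. This standard device is related to the parity distributions used for independence in \cite{GPP91}.

\begin{theorem}[\cite{HV22}]
For a finite set $\Sigma\cup\{\sigma\}$ of marginal identity atoms, $\Sigma\models\sigma$ if and only if $\Sigma\vdash\sigma$.
\end{theorem}

\begin{proof}
The rules are clearly sound. Suppose $\Sigma\nvdash\sigma$, where $\sigma$ is $\vec x\approx\vec y$ with sides of length $m\geq1$. Let $V$ be the set of variables of $\Sigma\cup\{\sigma\}$. Let $T$ be the set of $m$-tuples $\vec z$ of distinct variables from $V$ such that $\Sigma\vdash\vec x\approx\vec z$. Then $\vec x\in T$ and $\vec y\notin T$.

Put $A:=\{0,\dots,m\}$. For $1\leq l\leq m$, let $\chi_l\colon A\to\RE$ take the value $1$ at $l$, the value $-1$ at $0$, and the value $0$ elsewhere. Define a weighted team over $V$ by
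\[
\X(s):=|T|+\sum_{\vec z\in T}\ \prod_{l=1}^m\chi_l(s(z_l))\ \geq\ 0.
\]
Each $\chi_l$ sums to zero. So $|\X|=|T|\,|A|^{|V|}>0$, and in the marginal on a tuple $\vec u$ of $p$ distinct variables, every product involving a variable outside $\vec u$ cancels:
\begin{equation}\label{eq:marginal}
|\X_{\vec u=\vec a}|=|A|^{|V|-p}\Big(|T|+\sum_{\vec\jmath\,:\;u_{j_1}\ldots u_{j_m}\in T}\ \prod_{l=1}^m\chi_l(a_{j_l})\Big).
\end{equation}
If $\vec u\approx\vec v$ is in $\Sigma$, the rules show that $u_{j_1}\ldots u_{j_m}\in T$ if and only if $v_{j_1}\ldots v_{j_m}\in T$. Thus \eqref{eq:marginal} is the same for $\vec u$ and $\vec v$, and $\X$ satisfies $\Sigma$.

Now take $p=m$ and $\vec a=(1,\dots,m)$. The product in \eqref{eq:marginal} is $1$ for $\vec\jmath=(1,\dots,m)$ and $0$ otherwise. The bracket is therefore $|T|+1$ for $\vec u=\vec x$ and $|T|$ for $\vec u=\vec y$. So $\X/|\X|$ satisfies $\Sigma$ but not $\sigma$.
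\end{proof}

\section{Conclusion}

Both characterizations of Hannula and Virtema follow from one pair of compositional translations. The translation into teams also explains the difference between them. Function quantifiers, addition, summation and disjunctions with a first-order disjunct need only marginal identity. Dependence atoms are needed only to make a first-order choice that is constant on each fibre, and a general disjunction is such a choice. Proposition~\ref{prop:back} shows, in addition, that the fragment in Theorem~\ref{thm:main}(ii) gains no expressive power if $+$ is allowed, or if function quantifiers may occur under universal quantifiers.

\end{document}
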